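# A short proof of the transcendence of stammering continued fractions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

No real algebraic number of degree at least three is known to have bounded partial quotients, and none is known to have unbounded ones. This problem goes back to Khintchine [10]. A more accessible goal is to show that the continued fraction of such a number cannot contain long repetitions close to its beginning.

Maillet [12] and Baker [4] treated expansions in which some blocks are repeated a great many times. Shorter repetitions were reached by Davison [8], Queffélec [14], and Allouche, Davison, Queffélec and Zamboni [3], through approximation by quadratic numbers. Adamczewski and Bugeaud [1] then brought in the Subspace Theorem in four variables and obtained two combinatorial criteria. The second was sharpened by Adamczewski, Bugeaud and Davison [2, Theorem 3.1]. Later, Bugeaud [7, Theorem 3.1] removed from it the inequality linking the length of the repetitions to their position.

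The proofs in [1, 2, 7] follow one plan. The Subspace Theorem first gives a linear relation between four integers built from the convergents, and most of the work goes into refuting that relation. In [7] this takes three further applications of the Subspace Theorem and two separate arguments, according to whether the repetitions start at bounded positions. The second argument also needs a normalization of the words and a lower bound for the gap between two reversed continued fractions.

Our aim is to prove the criterion of [2], in Bugeaud's stronger form, with one application of the Subspace Theorem and no distinction of cases. The linear relation is never written down. Instead, we observe that the quotient of the two small linear forms is non-zero and tends to zero. These two forms therefore stay independent on any subspace containing infinitely many of the points. On such a subspace only the other two forms may have to be discarded, and discarding them does not weaken the estimate.

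The integer points and the linear forms are, up to signs, those of [1]. The sharp bound for the first form is Bugeaud's contribution [7, (3.4)]; here it is read off from an identity, without quadratic approximants. Passing to a smallest subspace is a standard device in Diophantine approximation.

Two recent works are closely related. Stephan [17] makes the argument of [7] quantitative for bounded partial quotients, and uses the same two small forms to handle subspaces of dimension at most two. Maucourant and Simon [13] prove an analogue of the criterion for cocompact arithmetic Fuchsian groups. They simplify Bugeaud's computations by viewing the four forms as matrix entries, and they too record that the first form does not vanish. Their setting excludes the modular group and infinite alphabets, and we have not compared their treatment of the exceptional subspaces with ours.

Section 2 recalls the criteria and the Subspace Theorem. The whole proof is in Section 3. The last two sections are complements. Section 4 gives a short derivation of the first application in [2], to Davison's continued fractions. Section 5 shows that, for repetitions at the very beginning of the expansion, Roth's theorem over number fields can replace the Subspace Theorem.

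## 2. The criteria and the Subspace Theorem

Throughout, $\mathbf a=(a_\ell)_{\ell\ge1}$ is a sequence of positive integers, also viewed as an infinite word, and $p_\ell/q_\ell$ are the convergents of
$$\alpha=[0;a_1,a_2,\ldots].$$
We write $|V|$ for the length of a finite word $V$. For a real number $w>1$, the word $V^w$ is the prefix of length $\lceil w|V|\rceil$ of $VVV\cdots$.

Let $w>1$ and $w'\ge0$. As in [1, 2], *Condition $(**)_{w,w'}$* means that $\mathbf a$ is not eventually periodic and that there are finite words $U_n,V_n$ $(n\ge1)$ with the following properties:

(i) $\mathbf a$ begins with $U_nV_n^w$ for every $n$;

(ii) $|U_n|\le w'|V_n|$ for every $n$;

(iii) $|V_n|$ increases to infinity.

The case $w'=0$, where all the $U_n$ are empty, is *Condition $(*)_w$*. The following statements are Theorem 1 of [1] and Theorem 3.1 of [2].

**Theorem AB.** *Suppose that $\mathbf a$ satisfies Condition $(*)_w$. If $w\ge2$, or if $w>1$ and $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded, then $\alpha$ is transcendental.*

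**Theorem ABD.** *Suppose that $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded, with upper limit $M$ and lower limit $m$. If $\mathbf a$ satisfies Condition $(**)_{w,w'}$ with*
$$w>w'\Bigl(2\,\frac{\log M}{\log m}-1\Bigr)+1,\tag{2.1}$$
*then $\alpha$ is transcendental.*

We shall reprove both. Apart from the basic formulas for convergents, the proof of Theorem ABD uses only Schmidt's Subspace Theorem [15, 16].

**Theorem S.** *Let $N\ge2$ and $\eta>0$, and let $\Lambda_1,\ldots,\Lambda_N$ be linearly independent linear forms in $N$ variables with algebraic coefficients. The non-zero points $\mathbf x\in\mathbf Z^N$ such that*
$$|\Lambda_1(\mathbf x)\cdots\Lambda_N(\mathbf x)|\le|\mathbf x|^{-\eta},\qquad\text{where }|\mathbf x|=\max_i|x_i|,$$
*lie in finitely many proper subspaces of $\mathbf Q^N$.*

## 3. A short proof of Theorem ABD

Inequality (2.1) plays no role in the argument. We thus obtain Theorem ABD in the stronger form due to Bugeaud.

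**Theorem 3.1.** *Suppose that $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded and that $\mathbf a$ satisfies Condition $(**)_{w,w'}$ for some $w>1$ and $w'\ge0$. Then $\alpha$ is transcendental.*

We first collect the classical facts that we need. Put $p_{-1}=q_0=1$, $p_0=q_{-1}=0$, and
$$\alpha_\ell=[0;a_{\ell+1},a_{\ell+2},\ldots],\qquad D_\ell=q_\ell\alpha-p_\ell .$$
The formulas $\alpha=(p_\ell+\alpha_\ell p_{\ell-1})/(q_\ell+\alpha_\ell q_{\ell-1})$ and $p_\ell q_{\ell-1}-p_{\ell-1}q_\ell=\pm1$ give
$$D_\ell=-\alpha_\ell D_{\ell-1},\qquad 0<|D_{\ell-1}|\le 1/q_\ell\qquad(\ell\ge0).\tag{3.1}$$
Moreover, if two irrational numbers $\beta,\beta'$ in $(0,1)$ have the same first $t$ partial quotients, and $q$ is the denominator of their common $t$-th convergent, then
$$|\beta-\beta'|\le q^{-2}\le2^{1-t}.\tag{3.2}$$

A repetition in $\mathbf a$ therefore makes two of the tails $\alpha_\ell$ very close. The next proposition says that distinct tails of an algebraic number stay apart.

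**Proposition 3.2.** *Let $\alpha$ be algebraic and let $\varepsilon>0$. Only finitely many pairs of integers $0\le r<s$ satisfy*
$$0<|\alpha_r-\alpha_s|\le q_s^{-\varepsilon}.\tag{3.3}$$

**Proof.** Identify $\mathbf Q^4$ with the space of polynomials $F=x_1+x_2X+x_3Y+x_4XY$. The expansion
$$F=L_1(F)+L_2(F)(X-\alpha)+L_3(F)(Y-\alpha)+L_4(F)(X-\alpha)(Y-\alpha)$$
defines four linearly independent linear forms with algebraic coefficients, namely
$$L_1=x_1+\alpha(x_2+x_3)+\alpha^2x_4,\quad L_2=x_2+\alpha x_4,\quad L_3=x_3+\alpha x_4,\quad L_4=x_4 .$$

To a pair $(r,s)$ satisfying (3.3), attach $\delta=|\alpha_r-\alpha_s|$ and
$$F=F_{r,s}=(q_{r-1}X-p_{r-1})(q_sY-p_s)-(q_rX-p_r)(q_{s-1}Y-p_{s-1}).$$
The coefficients of $F$ are integers of absolute value at most $q_s^2$. Writing $q_\ell X-p_\ell=D_\ell+q_\ell(X-\alpha)$ and using (3.1), we find
$$
\begin{aligned}
L_1(F)&=D_{r-1}D_{s-1}(\alpha_r-\alpha_s), &\qquad |L_1(F)|&\le\delta/(q_rq_s),\\
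L_2(F)&=-D_{s-1}(q_r+\alpha_sq_{r-1}), & |L_2(F)|&\le2q_r/q_s,\\
L_3(F)&=D_{r-1}(q_s+\alpha_rq_{s-1}), & |L_3(F)|&\le2q_s/q_r,\\
L_4(F)&=q_{r-1}q_s-q_rq_{s-1}, & |L_4(F)|&\le q_rq_s .
\end{aligned}
$$
The first two identities show that
$$0<|L_1(F)|\le\delta\,|L_2(F)|.\tag{3.4}$$
The four upper bounds have product $4\delta$, and the last two are at least $1$. Hence
$$\prod_{j\in J}|L_j(F)|\le4\delta\qquad\text{whenever }\{1,2\}\subseteq J\subseteq\{1,2,3,4\}.\tag{3.5}$$

Suppose that infinitely many pairs satisfy (3.3). Along any infinite set of them, $s\to\infty$ and $\delta\to0$. Among the subspaces of $\mathbf Q^4$ that contain $F_{r,s}$ for infinitely many of these pairs, choose one, $T$, of least dimension. Keep only the pairs with $F_{r,s}\in T$.

The restrictions of $L_1$ and $L_2$ to $T$ are linearly independent over $\mathbf C$. Indeed, if $c_1L_1+c_2L_2$ vanishes on $T$, then (3.4) gives $|c_2|\le\delta|c_1|$ for arbitrarily small $\delta$. So $c_2=0$, and then $c_1=0$ because $L_1(F)\ne0$. The restrictions of $L_1,\ldots,L_4$ span the complex linear forms on $T$. We can therefore choose $J\supseteq\{1,2\}$ such that the $L_j$, $j\in J$, restrict to a basis. In particular $\dim T=|J|\ge2$.

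Take coordinates on $T$ with respect to a basis of the lattice $T\cap\mathbf Z^4$. The restricted forms have algebraic coefficients, and $F_{r,s}$ becomes a non-zero integer point $\mathbf x$ with $|\mathbf x|=O(q_s^2)$. By (3.3) and (3.5), for large $s$,
$$\prod_{j\in J}|L_j(F_{r,s})|\le4q_s^{-\varepsilon}\le|\mathbf x|^{-\varepsilon/3}.$$
By Theorem S, some proper subspace of $T$ contains $F_{r,s}$ for infinitely many pairs. This contradicts the choice of $T$. ∎

**Proof of Theorem 3.1.** Put $r=|U_n|$, $s=|U_nV_n|$ and $c=(w-1)/(1+w')$. By (i) and (ii), the expansions of $\alpha_r$ and $\alpha_s$ have a common prefix of length at least $(w-1)|V_n|\ge cs$. The two numbers are distinct, since $\mathbf a$ is not eventually periodic. Choose $C>1$ with $q_\ell\le C^\ell$ for all $\ell\ge1$, and $\varepsilon>0$ with $C^\varepsilon<2^c$. By (iii), $s$ tends to infinity with $n$, so (3.2) gives
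$$0<|\alpha_r-\alpha_s|\le2^{1-cs}\le C^{-\varepsilon s}\le q_s^{-\varepsilon}$$
for all large $n$. By Proposition 3.2, $\alpha$ is transcendental. ∎

## 4. The continued fractions of Davison

The next statement is Theorem 4.1 of [2], which completed the partial results of [8, 3, 9, 5]. In [2], the required repetitions are found by means of two inductive lemmas and a distinction of cases on the partial quotients of $\theta$. Dirichlet's theorem provides them directly.

**Theorem 4.1.** *Let $\theta\in(0,1)$ be irrational, let $k\ge2$ be an integer, and put $d_n=1+(\lfloor n\theta\rfloor\bmod k)$. Then $[0;d_1,d_2,\ldots]$ is transcendental.*

**Proof.** The difference $\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor$ equals $0$ or $1$, so it is determined by $d_n$ and $d_{n+1}$. Its mean value $\theta$ is irrational. Hence $\mathbf d=(d_n)_{n\ge1}$ is not eventually periodic.

Let $Q\ge2$ be the denominator of a convergent of $\theta$. By the best approximation property of convergents, $j\theta$ is at distance more than $1/(2Q)$ from every integer when $1\le j<Q$. Dirichlet's theorem, applied to $\theta/k$, gives integers $s$ and $p$ with
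$$1\le s\le2kQ,\qquad|s\theta-kp|\le1/(2Q).$$
It follows that $\lfloor(s+j)\theta\rfloor=kp+\lfloor j\theta\rfloor$, and so $d_{s+j}=d_j$, for $1\le j<Q$. As $Q-1\ge s/(4k)$, the word $\mathbf d$ begins with $(d_1\cdots d_s)^{1+1/(4k)}$.

Since $\theta$ is irrational, $s$ tends to infinity with $Q$. Thus $\mathbf d$ satisfies Condition $(*)_{1+1/(4k)}$. The $\ell$-th convergent of $[0;d_1,d_2,\ldots]$ has denominator at most $(k+1)^\ell$, so Theorem 3.1 applies. ∎

## 5. Initial repetitions: Roth's theorem suffices

In this section we prove Theorem AB without Theorem S. As a result, the Subspace Theorem is needed neither for Theorem 4.1 nor for the Rudin–Shapiro, folded and perturbed symmetry continued fractions, which [2] treats by means of Theorem AB.

Baker [4] already applied Roth's theorem over a number field to continued fractions, with quadratic approximants. We take the approximants in $\mathbf Q(\alpha)$ itself, and use all their conjugates.

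For a number field $K$ of degree $d$, let $H_K$ be the $d$-th power of the absolute multiplicative Weil height. Products over $\sigma$ run over the $d$ embeddings of $K$ into $\mathbf C$. The following is Lang's form of Roth's theorem ([11, Chapter 7], [6, Theorem 6.2.3]), with the same real target at every archimedean place.

**Theorem R.** *Let $K$ be a number field, $\beta$ a real algebraic number and $\eta>0$. Only finitely many $\xi\in K$ satisfy*
$$\prod_\sigma\min\{1,|\beta-\sigma(\xi)|\}\le H_K(\xi)^{-2-\eta}.$$

**Proof of Theorem AB.** There is an $\varepsilon>0$ such that
$$0<|\alpha-\alpha_s|\le q_s^{-\varepsilon}\tag{5.1}$$
for $s=|V_n|$ and all large $n$. If $(q_\ell^{1/\ell})$ is bounded, this is the elementary estimate in the proof of Theorem 3.1, with $r=0$. If $w\ge2$, then the distinct numbers $\alpha$ and $\alpha_s$ have the same first $s$ partial quotients, and (3.2) allows $\varepsilon=2$.

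Suppose that $\alpha$ is algebraic of degree $d$, and let $K=\mathbf Q(\alpha)$. The constants implied by $\ll$ below depend only on $\alpha$. For $s$ satisfying (5.1), put
$$x=p_s+\alpha p_{s-1},\qquad y=q_s+\alpha q_{s-1},\qquad\xi=x/y\in K .$$
By (3.1), every embedding $\sigma$ satisfies
$$\alpha\,\sigma(y)-\sigma(x)=D_s+\sigma(\alpha)D_{s-1}=D_{s-1}\bigl(\sigma(\alpha)-\alpha_s\bigr).\tag{5.2}$$
For the identity embedding this gives $0<|\alpha-\xi|\le q_s^{-2}$. Hence $\xi$ takes infinitely many values as $s\to\infty$.

Let $h_\sigma=\max\{|\sigma(x)|,|\sigma(y)|\}$, so that $0<h_\sigma\ll q_s$. A fixed positive integer multiplies both $x$ and $y$ into algebraic integers, whence
$$H_K(\xi)\ll\prod_\sigma h_\sigma\ll q_s^d.\tag{5.3}$$
We also have
$$\min\{1,|\alpha-\sigma(\xi)|\}\le2\,|\alpha\,\sigma(y)-\sigma(x)|/h_\sigma.\tag{5.4}$$
This is clear if $|\sigma(y)|\ge h_\sigma/2$. Otherwise $|\sigma(x)|=h_\sigma$, and the right-hand side is at least $1$ because $0<\alpha<1$.

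Since $h_\sigma|D_{s-1}|\ll1$, relations (5.1)–(5.4) yield
$$H_K(\xi)^2\prod_\sigma\min\{1,|\alpha-\sigma(\xi)|\}\ll\prod_\sigma|\sigma(\alpha)-\alpha_s|\ll|\alpha-\alpha_s|\le q_s^{-\varepsilon}.$$
By (5.3), the left-hand side is at most $H_K(\xi)^{-\varepsilon/(2d)}$ for large $s$. This contradicts Theorem R with $\beta=\alpha$. ∎

We do not know whether Theorem 3.1 can be deduced from Theorem R for every $w'$.
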